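\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.3in]{geometry}

\newcommand{\lat}{\mathcal{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
\title{Cubical representations of matroid maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stamps showed that weak maps of matroids induce continuous maps between Engstr\"om's topological representations, compatibly with composition up to homotopy. We give a short proof that uses no comparison theory for homotopy colimits. Replacing the flats by all subsets of the ground set enlarges Engstr\"om's space to a subspace of the product of a cube and a join. Weak maps act on the larger space strictly functorially, and the closure operator retracts it onto Engstr\"om's space along straight lines. The same model gives a homotopy section for the map induced by a surjective non-annihilating weak map. We also show that one case of the original statement is false: when atoms may be sent to zero, the arrangement is functorial but the union of its members is not.
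\end{abstract}

\section{Introduction}

Folkman and Lawrence \cite{FL} represented oriented matroids by arrangements of pseudospheres, and Anderson \cite{An01} represented the weak maps between them. For matroids without an orientation, the first representation theorem is due to Swartz \cite{Sw}, who used homotopy spheres. Explicit constructions were then found by Anderson \cite{An12} and Engstr\"om \cite{En}. Engstr\"om starts from a matroid $M$, a CW complex $X$ and a labelling $l$ of the flats. He forms a homotopy colimit $\HH_X(M,l)$ over the lattice of flats, which has one distinguished subspace for each atom. The union of these subspaces is denoted $\T_X(M,l)$.

The main theorem of Stamps \cite[Theorem 3.7, Corollary 3.8, Theorem 4.2]{St} says that weak maps induce continuous, equivariant maps between these spaces, and that the result is a functor to the homotopy category. His proof constructs morphisms of diagrams and natural transformations between them, and then applies the comparison results of \cite{WZZ} and the equivariant theory of homotopy colimits. We know of no other proof. Here we obtain the same maps, and their functoriality, from one straight-line homotopy (Theorems \ref{maps} and \ref{functor}). We also strengthen the surjection in homology from \cite{St} to a homotopy section (Theorem \ref{section}).

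One case of \cite[Theorem 4.2]{St} is not proved here, because it is false. We prove that the space $\HH_X$, together with its arrangement, is functorial for \emph{all} weak maps, and that the union $\T_X$ is functorial wherever the induced maps restrict to it. The original statement also makes $\T_X$ functorial for weak maps that send an atom to zero. Proposition \ref{nogo} shows that no choice of maps achieves this, for any $X$ and in any rank at least two.

The idea of the proof is as follows. A weak map $\tau$ acts on subsets of the ground set $E$, and this action respects composition. The action on flats does not, since a closure is taken after each step. We therefore postpone the closure and run Engstr\"om's construction over all subsets of $E$, whose order complex is the cube $[0,1]^E$. On the resulting space, $\tau$ acts by a map $\tau_*$ with $(\sigma\tau)_*=\sigma_*\tau_*$. Sliding each point of the cube linearly to its closure is a deformation retraction $c$ onto Engstr\"om's space. Stamps's map is $c\tau_*$, and functoriality is the relation
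\[
c\,\sigma_*\,c\,\tau_*\ \simeq\ c\,\sigma_*\,\tau_* .
\]

The ingredients have earlier sources. Chains of flats are encoded by functions as in the Bergman fan of Ardila and Klivans \cite{AK}, and the closure of a function is, up to sign, Ardila's tropical projection \cite{Ar}. That a closure operator gives a deformation retraction is a standard fact about posets \cite[\S10]{Bj95}. The use of least elements of flats in Theorem \ref{section} comes from the theory of broken circuits, see \cite{Bj82}, and Liu and Mason \cite{LM} lift chains of flats along weak maps in a related way. Denham \cite[\S2.3]{De} observed that sending elements to zero can obstruct functoriality of the Orlik--Solomon algebra. For oriented matroids, Coron and Lyskov \cite{CL} have recently built strictly functorial models of the complements of arrangements.

Section 2 fixes notation. Section 3 constructs the induced maps and studies the surjective case. Section 4 treats functoriality, and Section 5 poses a question.

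\section{Background}

\subsection{Matroids}

We write $\rk$, $\cl$ and $\lat(M)$ for the rank function, the closure operator and the lattice of flats of a matroid $M$. Following \cite[Chapter 9]{Wh}, a loop $o$ is adjoined to every ground set.

\begin{definition}
A \emph{weak map} $\tau:M\to N$ is a function between the ground sets that fixes $o$ and satisfies $\rk_N(\tau S)\le\rk_M(S)$ for every subset $S$. For a flat $p$, put $\tau^\#(p)=\cl(\tau p)$.
\end{definition}

Loops lie in every flat, and weak maps send loops to loops, so we may ignore them. Let $E_M$ be the set of non-loops. We regard flats as subsets of $E_M$, so that the least flat is $\emptyset$. We regard $\tau$ as a partial function $E_M\to E_N$, undefined at the elements sent to loops, and $\tau S$ is the set of values it takes on $S$. This convention respects composition.

We call $\tau$ \emph{total} if it is defined on all of $E_M$. As in \cite{St}, it is \emph{non-annihilating} if $\tau^\#$ sends atoms to atoms, that is, if $\tau p\ne\emptyset$ for every nonempty flat $p$. Total maps are non-annihilating, and the converse holds if $M$ has no parallel elements.

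\subsection{Chains and Cubes}

For a finite set $E$, the order complex of the Boolean lattice $2^E$ is the standard triangulation of the cube $[0,1]^E$. Explicitly, every $u\in[0,1]^E$ has a unique expression
\[
u=\sum_{i=0}^k\lambda_i\one_{S_i},\qquad S_0\subsetneq\dots\subsetneq S_k,\quad \lambda_i>0,\quad \sum_i\lambda_i=1 .
\]
The $S_i$ are the distinct level sets $\{u\ge t\}$ with $0<t\le1$. In particular $S_0=\{u=1\}$ and $S_k=\supp u$.

An order-preserving map $\phi:2^E\to2^{E'}$ is simplicial on order complexes. It therefore extends to a continuous map of cubes, $\phi u=\sum_i\lambda_i\one_{\phi S_i}$, and
\begin{equation}\label{ext}
\supp(\phi u)=\phi(\supp u),\qquad \{\phi u=1\}=\phi\{u=1\},\qquad (\psi\phi)u=\psi(\phi u).
\end{equation}
We apply this to $S\mapsto\tau S$ and to $S\mapsto\cl S$. The order complex $\Delta(\lat(M))$ is the subcomplex of $[0,1]^{E_M}$ on which $\cl u=u$.

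\subsection{Topological Representations of Matroids}

Fix an integer $\rho$, at least the rank of every matroid under discussion. The next definition is from \cite{St}.

\begin{definition}
An \emph{immersion} of $M$ is an order-reversing map $l:\lat(M)\to2^{[\rho]}$ with $|l(p)|=\rho-\rk p$. A weak map $\tau:(M,l)\to(N,l')$ is \emph{admissible} if $l(p)\subseteq l'(\tau^\#p)$ for every flat $p$.
\end{definition}

Extend $l$ to all subsets by $l(S)=l(\cl S)$. If $\tau$ is admissible, then $l(\cl S)\subseteq l'(\tau(\cl S))\subseteq l'(\tau S)$. Admissibility is thus equivalent to
\begin{equation}\label{adm}
l(S)\subseteq l'(\tau S)\qquad\text{for all }S\subseteq E_M .
\end{equation}
In particular, admissible maps compose. Every weak map is admissible for the \emph{standard immersions} $l(S)=[\rho-\rk S]$.

Let $X$ be a nonempty CW complex. Points of the join $X^{*\rho}$ are written $x=\sum_{i=1}^\rho t_ix_i$. For $J\subseteq[\rho]$, let $X^J$ be the subjoin on which $t_i=0$ for all $i\notin J$. A continuous map $f:X\to X'$ acts by $fx=\sum t_if(x_i)$ and sends $X^J$ into $X'^J$. A group acting on $X$ acts on the join in the same way.

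Engstr\"om's space is the homotopy colimit of the diagram $p\mapsto X^{l(p)}$. By definition, it is glued from the pieces $\Delta(\lat(M)_{\le p})\times X^{l(p)}$ along the maps of the diagram. These maps are inclusions, so the gluing is just the union inside $\Delta(\lat(M))\times X^{*\rho}$. In the coordinates of the cube,
\[
\HH_X(M,l)=\{(u,x)\in[0,1]^{E_M}\times X^{*\rho}\ :\ \cl u=u,\ \ x\in X^{l(\supp u)}\}.
\]
For $S\subseteq E_M$, let $A_S$ be the subspace on which $u|_S=1$. Then $A_S=A_{\cl S}$ is the homotopy colimit over the flats containing $S$. Engstr\"om's arrangement consists of the $A_p$ with $p$ an atom, and its union is
\[
\T_X(M,l)=\bigcup_{S\neq\emptyset}A_S=\{(u,x)\in\HH_X(M,l)\ :\ \max u=1\}.
\]

The following formula will be used only in Corollary \ref{whitney}. In it, $w_k(M)=\sum_{\rk p=k}|\mu(\emptyset,p)|$ is the $k$th Whitney number of the first kind.

\begin{theorem}[Engstr\"om {\cite[Theorem 3.7]{En}}]\label{wedge}
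If $X$ is a finite regular CW complex, then
\[
\T_X(M,l)\simeq\bigvee_{k=1}^{\rk M}\ \bigvee^{w_k(M)}S^{k-2}*X^{*(\rho-k)} .
\]
\end{theorem}

Engstr\"om states this for $\rho=\rk M$, but his derivation of the formula does not use that equality.

\section{Topological Representations of Matroid Maps}

We enlarge Engstr\"om's space by dropping the condition $\cl u=u$.

\begin{definition}
The \emph{cubical representation} of $(M,l)$ is
\[
\CC_X(M,l)=\{(u,x)\in[0,1]^{E_M}\times X^{*\rho}\ :\ x\in X^{l(\supp u)}\}.
\]
For $S\subseteq E_M$, let $C_S$ be the subspace on which $u|_S=1$.
\end{definition}

Thus $A_S=C_S\cap\HH_X(M,l)$. A group acting on $X$ acts on all these spaces through the coordinate $x$.

\subsection{Continuous and Equivariant Representations}

Let $\tau:(M,l)\to(N,l')$ be an admissible weak map and let $f:X\to X'$ be continuous. We suppress $f$ from the notation for induced maps.

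\begin{lemma}\label{push}
The formula $\tau_*(u,x)=(\tau u,fx)$ defines a continuous map $\CC_X(M,l)\to\CC_{X'}(N,l')$ that sends $C_S$ into $C_{\tau S}$. Moreover, $\id_*=\id$ and $(\sigma\tau)_*=\sigma_*\tau_*$, where the maps $f$ are composed as well.
\end{lemma}

\begin{proof}
By \eqref{adm} and the first identity in \eqref{ext}, we have $l(\supp u)\subseteq l'(\supp\tau u)$, so $\tau_*$ is well defined. The remaining claims are the other two identities in \eqref{ext}.
\end{proof}

\begin{lemma}\label{retract}
The maps
\[
h_t(u,x)=\big((1-t)u+t\cl u,\ x\big),\qquad 0\le t\le1,
\]
form a strong deformation retraction of $\CC_X(M,l)$ onto $\HH_X(M,l)$ that preserves every $C_S$.
\end{lemma}

\begin{proof}
Since $u\le\cl u$ coordinatewise, a coordinate equal to $1$ stays equal to $1$, and the support stays between $\supp u$ and $\cl(\supp u)$. The closure of the support is therefore constant, and so is the condition on $x$. Finally, $h_0=\id$, the map $h_1$ lands in $\HH_X(M,l)$, and every $h_t$ fixes that subspace pointwise.
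\end{proof}

Write $c=h_1$, and let $\tau^*$ be the restriction of $c\tau_*$ to $\HH_X(M,l)$.

\begin{theorem}\label{maps}
The map $\tau^*:\HH_X(M,l)\to\HH_{X'}(N,l')$ is continuous and has the following properties.
\begin{enumerate}[\rm(a)]
\item It sends $A_S$ into $A_{\tau S}$ for every $S$. If $\tau$ is non-annihilating, it sends $\T_X(M,l)$ into $\T_{X'}(N,l')$.
\item If $f$ is equivariant for a group $\Gamma$, then so is $\tau^*$.
\item For any $\tau$ with $\rk N\ge1$, the restriction of $\tau^*$ to $\T_X(M,l)$ is homotopic to a map into $\T_{X'}(N,l')$.
\end{enumerate}
\end{theorem}

The condition in (c) is needed, since $\T_{X'}(N,l')$ is empty when $\rk N=0$. On a chain of flats, the definition reads
\[
\tau^*\Big(\sum\lambda_i\one_{p_i},\ x\Big)=\Big(\sum\lambda_i\one_{\tau^\#p_i},\ fx\Big).
\]
So $\tau^*$ is exactly the map of \cite{St}. The morphism of diagrams used there consists of $\tau^\#$ and the maps $X^{l(p)}\to X'^{\,l'(\tau^\#p)}$. These commute with the inclusions because they are all restrictions of $x\mapsto fx$.

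\begin{proof}
Continuity and (a) follow from Lemmas \ref{push} and \ref{retract}. Part (b) holds because $\Gamma$ acts only on $x$.

For (c), we may assume $\rho\ge2$, as otherwise $\T_X(M,l)$ is empty. Scaling $u$ to $0$ deforms a cubical representation onto its copy $\{0\}\times X^{*\rho}$ of the join. Hence $\HH_{X'}(N,l')\simeq X'^{*\rho}$ is path connected. Since $\T_{X'}(N,l')$ is nonempty, it suffices to contract $\T_X(M,l)$ to a point within $\CC_X(M,l)$ and then apply $c\tau_*$.

First scale $u$ to $0$. The remaining coordinate $x=\sum t_ix_i$ has some $t_i=0$, because it came from a point of $\T_X(M,l)$. Fix $b\in X$, and for $0\le\varepsilon\le1$ move $x$ to
\[
\frac{\sum_i|t_i-\varepsilon|\,y_i}{\sum_i|t_i-\varepsilon|},\qquad\text{where }\ y_i=\begin{cases}x_i&\text{if }t_i>\varepsilon,\\ b&\text{otherwise.}\end{cases}
\]
The denominator is positive because the $t_i$ are not all equal. The motion is continuous because $y_i$ switches only when its coefficient is zero. It starts at $x$ and ends in the simplex $\{b\}^{*\rho}$, which is contractible.
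\end{proof}

\subsection{Properties of Continuous Representations}

In this subsection $f=\id_X$. The surjection in homology in \cite[Theorem 3.11]{St} is obtained by a Mayer--Vietoris induction. Its gluing step, Lemma 2.24 there, takes $H_*(U)\oplus H_*(V)\to H_*(U\cup V)$ to be onto, which fails for two arcs covering a circle. We construct a section instead.

\begin{theorem}\label{section}
If $\tau:(M,l)\to(N,l')$ is admissible, surjective and non-annihilating, then $\tau^*:\T_X(M,l)\to\T_X(N,l')$ has a right homotopy inverse. In particular, it is split surjective in homology.
\end{theorem}

\begin{proof}
Order $E_N$ linearly and choose $s:E_N\to E_M$ with $\tau s=\id$. For a nonzero vector $w\ge0$, put $\nu(w)=w/\max w$. Given $(u,x)\in\T_X(N,l')$, write $u=\sum\lambda_i\one_{p_i}$ with nonempty flats $p_0\subsetneq\dots\subsetneq p_k$, and set
\[
e_i=\min p_i,\qquad v=\nu\Big(\sum\lambda_i\one_{\{e_i\}}\Big).
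\]
Then $v$ depends continuously on $u$, and its support $I=\{e_0,\dots,e_k\}$ lies in $\supp u$.

The set $I$ is independent: if $e_i\ne e_{i-1}$, then $e_i$ lies outside the flat $p_{i-1}$, which contains all the earlier $e_j$. As $\tau$ is weak, $sI$ is independent too. The inclusion $l(sI)\subseteq l'(I)$ from \eqref{adm} is therefore an equality, both sides having $\rho-|I|$ elements. Since $x\in X^{l'(I)}$, the formula $g(u,x)=(sv,x)$ defines a map to $\CC_X(M,l)$, and $\tau_*g(u,x)=(v,x)$. Since $\max sv=1$, the composite $cg$ lands in $\T_X(M,l)$.

Now consider the homotopies
\[
c\,\tau_*h_t\,g(u,x)\qquad\text{and}\qquad c\big(\nu((1-t)v+tu),\,x\big).
\]
The first stays in $A_{\{e\}}$ whenever $v(e)=1$. In the second, the normalized vector has maximum $1$ and support inside $\supp u$. So both stay in $\T_X(N,l')$. Both start at $c(v,x)$, and they end at $\tau^*cg(u,x)$ and $(u,x)$ respectively. Hence $\tau^*\circ cg\simeq\id$.
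\end{proof}

This recovers the inequality of Lucas \cite{Lu} for Whitney numbers and that of Stamps for Betti numbers. Annihilating maps are allowed in both.

\begin{corollary}\label{whitney}
If $\tau:M\to N$ is a surjective weak map, then $w_k(M)\ge w_k(N)$ for all $k$. For any finite CW complex $X$ and any immersions $l,l'$ with the same $\rho$, each Betti number of $\T_X(M,l)$ is at least the corresponding Betti number of $\T_X(N,l')$.
\end{corollary}

\begin{proof}
By deletion and contraction, deleting an element never increases a Whitney number. For the first claim we may thus restrict $M$ to the domain of $\tau$, which makes $\tau$ total. Take $X=S^1$, standard immersions and $\rho>\rk M$. By Theorem \ref{wedge}, for $1\le k<\rho$ the number $w_k$ is the Betti number of $\T_{S^1}$ in degree $2\rho-k-2$. Now apply Theorem \ref{section}, and note that $w_0=1$ always.

For the second claim, homotopic maps $f$ induce homotopic maps on $\T_X$, so we may take $X$ regular. The claim then follows from the first one and Theorem \ref{wedge}.
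\end{proof}

\section{Functoriality}

Lemma \ref{push} says that $\CC_X$ is a functor to topological spaces, with no homotopies involved. A deformation retract inherits this property up to homotopy.

\begin{theorem}\label{functor}
We have $\id^*=\id$. For composable admissible weak maps $\tau$ and $\sigma$, there is a homotopy $(\sigma\tau)^*\simeq\sigma^*\tau^*$ that keeps each $A_S$ inside $A_{\sigma\tau S}$. Consequently:
\begin{enumerate}[\rm(a)]
\item The space $\HH_X$, together with its arrangement, is a functor from immersed matroids and all admissible weak maps to the homotopy category.
\item If $\tau$, $\sigma$ and $\sigma\tau$ are non-annihilating, then $(\sigma\tau)^*\simeq\sigma^*\tau^*$ also holds on the unions $\T_X$. So $\T_X$ is a functor to the homotopy category on every subcategory whose morphisms are non-annihilating, such as the one formed by all total admissible maps.
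\item If a group $\Gamma$ acts on $X$, both functors take values in the $\Gamma$-equivariant homotopy category.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim holds because $c$ fixes $\HH_X$. The homotopy is
\[
c\,\sigma_*\,h_t\,\tau_* .
\]
It equals $c(\sigma\tau)_*=(\sigma\tau)^*$ at $t=0$ and $c\sigma_*c\tau_*=\sigma^*\tau^*$ at $t=1$. By Lemmas \ref{push} and \ref{retract}, it sends $A_S$ into $A_{\sigma\tau S}$, which gives (a). Letting $S$ range over the nonempty flats gives (b). None of the maps changes $x$, which gives (c).
\end{proof}

Taking standard immersions removes the admissibility condition.

\begin{corollary}
Theorem \ref{functor} holds for matroids of rank at most $\rho$ and weak maps. In particular, it holds for the category $\mathcal M(r,n)$ of matroids of rank $r$ on $n$ elements.
\end{corollary}

It remains to explain why (b) cannot include annihilating maps, as is asserted in \cite[Theorem 4.2 and Corollary 4.3]{St}. Those statements rely on Theorem \ref{maps}(c) to supply a map between the unions. But its proof shows that the restriction in question is null-homotopic, so it does not single out a homotopy class of such maps. From now on, immersions are standard and $\rho=r$.

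\begin{example}
The space $\T_{S^0}(U_{2,3})$ consists of six points, two for each element. A cyclic permutation $\pi$ of the three elements moves all six. The weak map $z$ that sends everything to $o$ satisfies $\pi z=z$. A functor would therefore have to assign to $z$ a map whose values are fixed by $\pi^*$, and no such map exists.
\end{example}

The failure is not special to rank two or to disconnected spaces.

\begin{proposition}\label{nogo}
Let $r\ge2$ and let $X$ be any nonempty CW complex. No functor $F$ from $\mathcal M(r,r+1)$ to the homotopy category satisfies $F(M)=\T_X(M)$ for all $M$ and $F(\tau)=[\tau^*]$ for all total $\tau$.
\end{proposition}

\begin{proof}
Let $M=U_{r,r+1}$ on $E=\{0,\dots,r\}$. Every partial self-map of $E$ is weak. Let $K$ be the order complex of the nonempty subsets of $E$ of size at most $r-1$. It subdivides the $(r-2)$-skeleton of the simplex on $E$. Fix $b\in X^{\{1\}}$, and consider
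\[
j:K\to\T_X(M),\quad u\mapsto(u,b),\qquad\qquad q:\T_X(M)\to K,\quad (u,x)\mapsto u .
\]
A total map acts on $\T_X(M)$ by $(u,x)\mapsto(\tau u,x)$, so $j$ and $q$ commute with total maps.

Suppose that $F$ exists, and let $\Phi(\tau)$ be the endomorphism of $\widetilde H_{r-2}(K)$ induced by $qF(\tau)j$. For total $\tau$ this is the usual action on homology, and $\Phi(\sigma\tau)=\Phi(\sigma)\Phi(\tau)$ whenever $\sigma$ or $\tau$ is total. Let $z_i\ne0$ be the class of the boundary of the simplex $E\setminus\{i\}$, with signs chosen so that $\sum_iz_i=0$.

Let $\delta$ send the element $0$ to $o$ and fix the others. Choose total retractions $\alpha_i$ of $E$ onto $E\setminus\{i\}$ and, for $i\neq0$, total retractions $\beta_i$ of $E$ onto $E\setminus\{0,i\}$. Then $\Phi(\alpha_i)z_i=z_i$. Also $\Phi(\beta_i)=0$, because $\beta_i$ maps $K$ into a simplex of the skeleton. The identities $\delta\alpha_0=\alpha_0$ and $\delta\alpha_i=\beta_i\delta\alpha_i$ now give
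\[
\Phi(\delta)z_0=z_0,\qquad \Phi(\delta)z_i=0\quad(i\ne0).
\]
Applying $\Phi(\delta)$ to $\sum_i z_i=0$ yields $z_0=0$, a contradiction.
\end{proof}

\section{Future Directions}

In Engstr\"om's arrangement, each $A_p$ has the same dimension as the join $X^{*(\rho-\rk p)}$ to which it is homotopy equivalent. The cubical representation gains strict functoriality by giving up this property.

\begin{question}
Is there a representation of matroids that has Engstr\"om's dimensions and is strictly functorial for weak maps, or at least for total ones?
\end{question}

\begin{thebibliography}{99}

\bibitem{An01} L. Anderson, Representing weak maps of oriented matroids, \emph{European J. Combin.} 22 (2001), 579--586.

\bibitem{An12} L. Anderson, Homotopy sphere representations for matroids, \emph{Ann. Comb.} 16 (2012), 189--202.

\bibitem{Ar} F. Ardila, Subdominant matroid ultrametrics, \emph{Ann. Comb.} 8 (2004), 379--389.

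\bibitem{AK} F. Ardila and C. Klivans, The Bergman complex of a matroid and phylogenetic trees, \emph{J. Combin. Theory Ser. B} 96 (2006), 38--49.

\bibitem{Bj82} A. Bj\"orner, On the homology of geometric lattices, \emph{Algebra Universalis} 14 (1982), 107--128.

\bibitem{Bj95} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{CL} B. Coron and D. Lyskov, Presheaf structures governed by oriented matroids and pseudohyperplane arrangements, arXiv:2610.31837.

\bibitem{De} G. Denham, Higher resonance varieties of matroids, arXiv:1503.05177.

\bibitem{En} A. Engstr\"om, Topological representation of matroids from diagrams of spaces, arXiv:1002.3441.

\bibitem{FL} J. Folkman and J. Lawrence, Oriented matroids, \emph{J. Combin. Theory Ser. B} 25 (1978), 199--236.

\bibitem{LM} G. Liu and A. Mason, $h$-vector inequalities under weak maps, \emph{Algebr. Comb.} 8 (2025), no. 2; arXiv:2305.15600.

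\bibitem{Lu} D. Lucas, Weak maps of combinatorial geometries, \emph{Trans. Amer. Math. Soc.} 206 (1975), 247--279.

\bibitem{St} M. T. Stamps, Topological representations of matroid maps, \emph{J. Algebraic Combin.} 37 (2013), 265--287. Statements and numbering refer to arXiv:1104.4152, version dated May 1, 2012.

\bibitem{Sw} E. Swartz, Topological representations of matroids, \emph{J. Amer. Math. Soc.} 16 (2003), 427--442.

\bibitem{WZZ} V. Welker, G. M. Ziegler and R. T. \v{Z}ivaljevi\'c, Homotopy colimits -- comparison lemmas for combinatorial applications, \emph{J. Reine Angew. Math.} 509 (1999), 117--149.

\bibitem{Wh} N. White (ed.), \emph{Theory of Matroids}, Cambridge University Press, 1986.

\end{thebibliography}

\end{document}
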